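\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[margin=2.1cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\singsupp}{sing\,supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\condT}{$(\mathbf{T})$}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{MThm}{Theorem}
\theoremstyle{definition}
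\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hypoellipticity of operators of principal type]{An elementary proof of the ultradifferentiable\\ hypoellipticity theorem for operators of principal type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
F\"urd\"os proved that an analytic differential operator of principal type is smooth hypoelliptic exactly when it is hypoelliptic in a given semiregular ultradifferentiable class. We give a direct proof by Gaussian beams. It uses no wavefront sets, pseudodifferential operators or parametrices. Treves' theorem on smooth and analytic hypoellipticity is not assumed and follows from the same argument.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the regularity of solutions of $Pu=f$, where $P$ is a differential operator of principal type with analytic coefficients. Treves \cite{T71} showed that smooth and analytic hypoellipticity of such an operator are equivalent to one and the same condition on the principal symbol. F\"urd\"os \cite[Theorems 2.8 and 5.2]{F} recently extended this to the semiregular ultradifferentiable classes, which may be of Roumieu or Beurling type, may be quasianalytic, and need not have moderate growth. Informally, the combined result reads as follows.

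\begin{MThm}
For an analytic differential operator of principal type, smooth hypoellipticity, analytic hypoellipticity and hypoellipticity in any one semiregular class are equivalent.
\end{MThm}

The precise statement is Theorem \ref{Main}. The proof in \cite{F} first extends H\"ormander's calculus of wavefront sets (tensor products, products, integrals and kernels) to weight matrices. It then applies this calculus to the analytic parametrix from \cite[Chapter 24]{T22}. For the converse it takes the phases and approximate solutions from \cite[Chapters 23 and 24]{T22} and uses a closed graph theorem for webbed spaces. A different way from analytic to ultradifferentiable hypoellipticity is M\'etivier's inequality \cite{M}. In the form given by Cordaro and F\"urd\"os \cite{CF} it covers Roumieu classes of moderate growth, and it presupposes analytic hypoellipticity.

We use none of these results. To prove regularity we test $u$ against a Gaussian wave packet and let the packet evolve under the transpose of $P$ in \emph{complex} time. The direction of time is steered so that the packet never grows exponentially and ends up exponentially small. This choice of direction replaces the usual microlocal factorization of the operator. The outcome is a single estimate, Theorem \ref{Estimate}, which mentions no class and gives regularity in all of them. For the converse we write down an exact solution of $Pu=0$ with a square root singularity. Beyond standard calculus, the two arguments need only the Cauchy--Kovalevskaya theorem for one first order equation and Ehrenpreis' cutoff functions.

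Most ingredients have a history. Microlocal versions of Treves' analytic theorem are due to Tr\'epreau \cite{Tr} and Himonas \cite{Hi}. Closest to our regularity argument is Sjöstrand's derivation of subelliptic resolvent bounds from the decay of a semigroup on the FBI side \cite{S09}; see also \cite{DSZ}. Lemma \ref{Transport} is the classical analytic WKB estimate, cf.~\cite[Th\'eor\`eme 9.3]{S82}, proved with majorants in the manner of Hamada \cite{Ha} and Wagschal \cite{W}. Following the minimum of the imaginary part of a phase is familiar from the Moyer--H\"ormander proof that $(\Psi)$ is necessary for solvability \cite[Section 26.4]{H4}. Formula \eqref{Heat} is a regularized form of Lebeau's inversion formula, cf.~\cite[Section 9.6]{H1}. Exact singular solutions for operators of principal type were constructed from complex phases by Baouendi, Treves and Zachmanoglou \cite{BTZ}, and the choice of Hessian in Section \ref{Sec:Singular} goes back to H\"ormander \cite{H60}, cf.~\cite[Section 3]{DSZ}. What we add is the steering of time and an arrangement in which each of these steps has a short complete proof.

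Section \ref{Sec:Statement} contains the definitions and statements, and Section \ref{Sec:Beams} two lemmas which serve both directions. Regularity is proved in Section \ref{Sec:Regular} and the singular solutions are constructed in Section \ref{Sec:Singular}.

\section{Statement of main results}\label{Sec:Statement}

\begin{Def}
A \emph{weight sequence} is a logarithmically convex sequence $\bM=(M_k)_{k\geq0}$ of positive numbers with $M_0=1$ and $M_k^{1/k}\to\infty$. A \emph{weight matrix} $\fM$ is a pointwise totally ordered family of weight sequences. For a smooth function $f$ and a compact subset $K$ of its domain consider the condition
\begin{equation}\label{Class}
\exists A>0\ \ \forall\alpha\in\Z_+^n:\qquad \sup_K|\partial^\alpha f|\leq Ah^{|\alpha|}M_{|\alpha|}.
\end{equation}
We write $f\in\E^{\{\fM\}}$ if for each $K$ this holds for some $\bM\in\fM$ and some $h>0$. We write $f\in\E^{(\fM)}$ if for each $K$ it holds for all $\bM\in\fM$ and all $h>0$.

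The Roumieu class $\E^{\{\fM\}}$ is \emph{semiregular} if $M_k^{1/k}/k\to\infty$ for all $\bM\in\fM$ and if for each $\bM\in\fM$ there are $\bN\in\fM$ and $A>0$ with
\begin{equation}\label{Shift}
M_{k+1}\leq A^{k+1}N_k,\qquad k\geq0.
\end{equation}
For the Beurling class $\E^{(\fM)}$ the definition is the same, except that $\bN$ is given and $\bM$ is required to exist.
\end{Def}

\begin{Rem}
Denjoy--Carleman classes are the case $\fM=\{\bM\}$. The Braun--Meise--Taylor classes of a weight function $\omega$ are the classes of the matrix formed by the sequences $W_k^\ell=\sup_{t\geq1}t^ke^{-\omega(t)/\ell}$, $\ell>0$, and they are semiregular if $\omega(t)=o(t)$, see \cite[Section 5]{RS}. Thus all classes considered in \cite{F} are included.
\end{Rem}

From now on $\cU$ stands for $\CC^\infty$, for $\CC^\omega$ or for a semiregular class. Let $P=\sum_{|\alpha|\leq m}c_\alpha(x)\partial^\alpha$ have analytic coefficients in an open set $\Omega\subseteq\R^n$. We assume $m\geq1$, the case $m=0$ being trivial. Put $p(x,\xi)=\sum_{|\alpha|=m}c_\alpha(x)\xi^\alpha$ and let $\Char P$ be the zero set of $p$ in $\Omega\times(\R^n\setminus\{0\})$. The Hamilton field of a function $a$ is $H_a=a_\xi\cdot\partial_x-a_x\cdot\partial_\xi$.

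\begin{Def}\leavevmode
\begin{enumerate}
\item $P$ is of \emph{principal type} if $p_\xi\neq0$ on $\Char P$.
\item $P$ is \emph{$\cU$-hypoelliptic} if $u\in\D'(U)$ and $Pu\in\cU(U)$ imply $u\in\cU(U)$, for every open $U\subseteq\Omega$.
\item $P$ satisfies \emph{Condition} \condT{} if near each $\rho_0\in\Char P$ there is a nowhere vanishing, complex-valued, real-analytic function $q$ such that $\imag(qp)\geq0$ near $\rho_0$ and $\imag(qp)$ does not vanish identically on the germ at $\rho_0$ of the integral curve of $H_{\real(qp)}$.
\end{enumerate}
\end{Def}

Since $P$ is local and preserves $\cU$, property (2) is the same as $\singsupp_\cU Pu=\singsupp_\cU u$ for all $u\in\E'(\Omega)$. Condition \condT{} is a form of Treves' condition, see Remark \ref{PQ}.

\begin{Thm}\label{Main}
Let $P$ be an analytic differential operator of principal type and let $\cU$ be $\CC^\infty$, $\CC^\omega$ or a semiregular class. The following are equivalent:
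\begin{enumerate}
\item $P$ is $\cU$-hypoelliptic.
\item Every continuous solution of $Pu=0$ in an open subset of $\Omega$ is of class $\CC^1$.
\item $P$ satisfies Condition \condT.
\end{enumerate}
In particular, $(1)$ does not depend on $\cU$.
\end{Thm}

The implication $(1)\Rightarrow(2)$ is obvious. We deduce $(3)\Rightarrow(1)$ from the next statement.

\begin{Thm}\label{Estimate}
Assume \condT. Let $K\subseteq\Omega$ be a closed ball with centre $x_0$ and let $u$ be a distribution near $K$ such that $f=Pu$ is smooth. Put $\|f\|_k=\max_{|\beta|\leq k}\sup_K|\partial^\beta f|/|\beta|!$. Then $u$ is smooth in a neighborhood $V$ of $x_0$, and there is $C>0$ such that for all $\alpha\in\Z_+^n$
\begin{equation}\label{MainEst}
\sup_V|\partial^\alpha u|\leq C^kk!\,(1+\|f\|_k),\qquad k=|\alpha|+n+1.
\end{equation}
\end{Thm}

\section{Gaussian beams}\label{Sec:Beams}

We extend analytic functions holomorphically without change of notation and write $z^2=z\cdot z$ for $z\in\C^n$. Let $Q$ be an analytic operator of order $m$ with principal symbol $p$. For holomorphic functions $\varphi$, $v$ and a holomorphic function $F$ of one variable, the chain rule gives
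\begin{equation}\label{Chain}
Q\bigl(vF(\varphi)\bigr)=p(z,d\varphi)\,vF^{(m)}(\varphi)+\sum_{j=1}^m(L_jv)F^{(m-j)}(\varphi).
\end{equation}
Here $L_j$ is a differential operator of order at most $j$ which does not depend on $F$, and the first order part of $L_1$ is $p_\xi(z,d\varphi)\cdot\partial$. The first lemma provides the amplitudes.

\begin{Lem}\label{Transport}
For $1\leq j\leq m$ let $L_j$ be a differential operator of order at most $j$ with holomorphic coefficients in a neighborhood $U$ of $0\in\C^N$. Suppose that the coefficient of $\partial_1$ in $L_1$ does not vanish at $0$. Then there are a neighborhood $U'$ of $0$ and $C>0$ with the following property. For every $c\in\cO(U)$ with $|c|\leq1$ there are $v_k\in\cO(U')$, $k\geq0$, such that
\begin{equation*}
\sum_{j=1}^mL_jv_{k+1-j}=0,\qquad |v_k|\leq C^{k+1}k!,
\end{equation*}
where $v_k=0$ for $k<0$, and such that $v_0=c$ and $v_1=v_2=\dots=0$ on $\{z_1=0\}$.
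\end{Lem}

\begin{proof}
Straighten the vector field in $L_1$, keeping $\{z_1=0\}$ pointwise fixed, and conjugate all $L_j$ by the solution of $L_1e=0$ which equals $1$ on this hyperplane. Then $L_1=\partial_1$, and we set
\[
v_0=c|_{z_1=0},\qquad v_k=-\int_0^{z_1}\sum_{j\geq2}L_jv_{k+1-j}\,dz_1\quad(k\geq1).
\]
Let $\ll$ denote majorization of Taylor series at $0$ and put $\sigma=z_1+\dots+z_N$. For a small $r\in(0,1)$ put $\Theta_k=k!\,(r-\sigma)^{-k-1}$. By Cauchy's inequalities $v_0\ll\Theta_0$, and the coefficients of the $L_j$ are majorized by a multiple of $(2r-\sigma)^{-1}$. We have
\[
\partial_i\Theta_k=\Theta_{k+1},\qquad \Theta_k\ll\Theta_{k+1},\qquad (2r-\sigma)^{-1}\Theta_k\ll r^{-1}\Theta_k,
\]
the last relation because $(2r-\sigma)\Theta_k-r\Theta_k=(r-\sigma)\Theta_k\gg0$. So there is $A\geq1$ such that $v\ll\Theta_k$ implies $L_jv\ll A\Theta_{k+j}$. Since $\int_0^{z_1}\Theta_{k+1}\,dz_1\ll\Theta_k$, induction yields $v_k\ll(mA)^k\Theta_k$. This gives the bound for $\sum|z_i|<r/2$.
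\end{proof}

The second lemma controls the phases. Let $\Phi(t,y)$ be a smooth complex-valued function of $t$ in an interval and $y$ in a real ball. Suppose that $W=\Phi_{yy}$ has positive definite imaginary part and that $\imag\Phi(t,\cdot)$ has an interior critical point $y(t)$. This point is the unique minimum. By the implicit function theorem it persists under perturbation and depends smoothly on parameters. The vector $\eta(t)=\Phi_y(t,y(t))$ is real. We call
\[
\gamma(t)=(y(t),\eta(t))\qquad\text{and}\qquad I(t)=\imag\Phi(t,y(t))=\min_y\imag\Phi(t,y)
\]
the \emph{centre} and the \emph{height} of $\Phi$.

\begin{Lem}\label{Centre}
Suppose that $\Phi_t=\mu(t,y,\Phi_y)$, where $\mu(t,y,\eta)$ is smooth, and holomorphic in $\eta$. For real arguments write $\mu=a+ib$ with $a,b$ real. Then, along the centre,
\[
\dot I=b,\qquad \dot\gamma=-H_a+(Y,E),
\]
where $(Y,E)$ is the unique pair of real vectors with
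\begin{equation}\label{Drift}
E-WY=i(b_y+Wb_\eta).
\end{equation}
In particular $\dot\gamma=-H_a+O(|b_y|+|b_\eta|)$, locally uniformly in $t$.
\end{Lem}

\begin{proof}
Since $y(t)$ is critical, $\dot I=\imag\Phi_t=b$. Differentiating $\eta=\Phi_y(t,y(t))$ and using $\Phi_{ty}=\mu_y+W\mu_\eta$ we get $\dot\eta-\mu_y=W(\dot y+\mu_\eta)$. This is \eqref{Drift} for $Y=\dot y+a_\eta$ and $E=\dot\eta-a_y$. As $\imag W$ is invertible, the imaginary part of \eqref{Drift} determines $Y$, and then the real part determines $E$.
\end{proof}

\section{Regularity of solutions}\label{Sec:Regular}

We work under the hypotheses of Theorem \ref{Estimate} with $x_0=0$. Let $D=\{y\in\C^n:|y|<1/12\}$. After multiplication by a cutoff function, $u$ has compact support in $D\cap\R^n$ and finite order $d$, and still $Pu=f$ near $0$. For $\rho=(x,\theta)$ put
\[
\psi_\rho(y)=\theta\cdot(y-x)+i(y-x)^2.
\]

\begin{Prop}\label{Decay}
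There are a neighborhood $V\subseteq D\cap\R^n$ of $0$ and $C>0$ such that
\begin{equation}\label{DecayEst}
\bigl|\langle u,ce^{i\lambda\psi_\rho}\rangle\bigr|\leq C^kk!\,(1+\|f\|_k)(\lambda+k)^{-k}
\end{equation}
for all $\rho\in V\times S^{n-1}$, $\lambda>0$, $k\geq1$ and $c\in\cO(D)$ with $|c|\leq1$.
\end{Prop}

\begin{proof}
By compactness it suffices to consider $\rho$ near a point $\rho_0=(0,\theta_0)$ with $|\theta_0|=1$. All constants and neighborhoods below are independent of $\rho,\lambda,k,c$. For any fixed $C_0\geq1$ the estimate is trivial when $\lambda\leq C_0k$, since the left side is $O((1+\lambda)^d)$ and $k!\geq(k/e)^k$. So let $\lambda\geq C_0k$. We may then replace $\lambda+k$ by $\lambda$ in \eqref{DecayEst}.

\smallskip
\emph{Step 1: The beam.} By the Cauchy--Kovalevskaya theorem there is a function $\varphi(s,y,\rho)$, holomorphic near $(0,0,\rho_0)$, with
\[
\varphi_s=p(y,\varphi_y),\qquad \varphi|_{s=0}=\psi_\rho.
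\]
The operator $Q=(-1)^mP^\top$, acting in $y$, has principal symbol $p$. By \eqref{Chain},
\[
\bigl(\partial_s-(i\lambda)^{1-m}Q\bigr)(ve^{i\lambda\varphi})=e^{i\lambda\varphi}\Bigl((\partial_s-L_1)v-\sum_{j\geq2}(i\lambda)^{1-j}L_jv\Bigr).
\]
Apply Lemma \ref{Transport} to $\partial_s-L_1,-L_2,\dots,-L_m$ in the variables $(s,y,\rho)$. Put $v=\sum_{l<k+d}(i\lambda)^{-l}v_l$ and $g=ve^{i\lambda\varphi}$. In the last display the powers $\lambda^{-l}$ with $l<k+d$ cancel, and at most $m^2$ terms remain. Hence, if $C_0$ is large, we have in a fixed complex neighborhood of $(0,0,\rho_0)$
\begin{equation}\label{Beam}
g|_{s=0}=ce^{i\lambda\psi_\rho},\qquad \partial_sg=(i\lambda)^{1-m}Qg+Re^{i\lambda\varphi},\qquad |v|\leq C,\qquad |R|\leq C^kk!\,\lambda^{-k-d}.
\end{equation}

\smallskip
\emph{Step 2: The path.} Fix a small closed real ball $B\subseteq K\cap D$ centred at $0$, near which $Pu=f$, and let $X=\theta_0\cdot\partial_y$. For complex $s$ near $0$ and real $\rho$ near $\rho_0$ we have, with some $\kappa>0$,
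\begin{equation}\label{Ball}
X\varphi\neq0\ \text{ and }\ \imag\varphi_{yy}>0\ \text{ on }B,\qquad \imag\varphi\geq\kappa\ \text{ on }B\setminus\tfrac12B.
\end{equation}
Moreover $\imag\varphi(s,\cdot,\rho)$ has a critical point $y$ in $B$. Let $\Xi(s,\rho)\in\R^{2n}$ be the value of $(y,\varphi_y)$ there, so that $\Xi(0,\rho)=\rho$.

If $p(\rho_0)=0$ take $q$ from \condT, and otherwise take $q=i/p$. Put $r=qp$. On a short fixed interval $0\leq t\leq T$ define a path $s(t)\in\C$, depending on $\rho$, by
\[
\dot s=q(\Xi(s,\rho)),\qquad s(0)=0.
\]
Lemma \ref{Centre} applies to $\Phi(t,y)=\varphi(s(t),y,\rho)$ with $\mu=\dot s(t)p(y,\eta)$. The centre is $\gamma(t)=\Xi(s(t),\rho)$, and the height satisfies $I(0)=0$ and $\dot I=\imag r(\gamma)\geq0$.

We claim that $I(T)>0$ for $\rho=\rho_0$. If $p(\rho_0)\neq0$, then $I(T)=T$. Suppose that $p(\rho_0)=0$ and $I(T)=0$. Then the nonnegative function $\imag r$ vanishes on $\gamma$, and hence so does its gradient. On $\gamma$ we have $\nabla_{y,\eta}\mu=q\nabla p=\nabla r+O(|r|)$, so Lemma \ref{Centre} gives
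\[
\dot\gamma=-H_{\real r}(\gamma)+O(|r(\gamma)|).
\]
Therefore $\frac{d}{dt}r(\gamma)=\frac{d}{dt}\real r(\gamma)=O(|r(\gamma)|)$. Since $r(\rho_0)=0$, Gronwall's lemma shows that $r(\gamma)\equiv0$. Thus $\gamma$ is an arc of the integral curve of $-H_{\real r}$ through $\rho_0$ on which $\imag r=0$. By analyticity this contradicts \condT, and the claim follows.

By continuity, after decreasing $\kappa$, we obtain for all $\rho$ near $\rho_0$ and all $y\in B$
\begin{equation}\label{Positive}
\imag\varphi(s(t),y,\rho)\geq0\quad(0\leq t\leq T),\qquad \imag\varphi(s(T),y,\rho)\geq\kappa.
\end{equation}

\smallskip
\emph{Step 3: Integration along the path.} Take an Ehrenpreis cutoff $\chi=\chi_k\in\CC_0^\infty(B)$, that is, $\chi=1$ near $\frac12B$ and $|\partial^\beta\chi|\leq(Ck)^{|\beta|}$ for $|\beta|\leq k+d+m$, see \cite[Theorem 1.4.2]{H1}. By \eqref{Beam},
\begin{align*}
\langle u,ce^{i\lambda\psi_\rho}\rangle={}&\langle u,(1-\chi)ce^{i\lambda\psi_\rho}\rangle+\langle u,\chi g|_{s=s(T)}\rangle+(i\lambda)^{1-m}\int\langle u,[Q,\chi]g\rangle\,ds\\
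&-\int\langle u,\chi Re^{i\lambda\varphi}\rangle\,ds-(-1)^m(i\lambda)^{1-m}\int\langle f,\chi g\rangle\,ds,
\end{align*}
where the integrals are taken along the path. In the first four terms each derivative costs at most a factor $C\lambda$, because $k\leq\lambda$. In the first three the imaginary part of the phase has a positive lower bound, which we again call $\kappa$, by \eqref{Ball}, \eqref{Positive} and $\imag\psi_\rho=|y-x|^2$. So these terms are bounded by $C\lambda^{d+m}e^{-\kappa\lambda}$, and hence by $C^kk!\,\lambda^{-k}$. The fourth term has the latter bound by \eqref{Beam} and \eqref{Positive}.

In the last term we integrate by parts $k$ times:
\[
\langle f,\chi g\rangle=\Bigl(\frac i\lambda\Bigr)^k\int_Be^{i\lambda\varphi}\Bigl(X\circ\frac1{X\varphi}\Bigr)^k(\chi fv)\,dy.
\]
The norms $\nu_j(w)=\sup_B\sum_{l\leq j}\delta^l|X^lw|/l!$ are submultiplicative and satisfy $\nu_{j-1}(Xw)\leq(j/\delta)\nu_j(w)$. For a small fixed $\delta>0$, Cauchy's inequalities bound $\nu_j(v)$ and $\nu_j(1/X\varphi)$ independently of $j$. Also $\nu_k(\chi)\leq e^{Ck}$ and $\nu_k(f)\leq C\|f\|_k$. Since $|e^{i\lambda\varphi}|\leq1$, we get $|\langle f,\chi g\rangle|\leq C^kk!\,\|f\|_k\lambda^{-k}$.
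\end{proof}

\begin{proof}[Proof of Theorem \ref{Estimate}]
Consider the heat kernel $G_\eps(w)=(2\pi)^{-n}\int_{\R^n}e^{iw\cdot\zeta-\eps\zeta^2}d\zeta$. For real $w$ with $|w|<1$ we may move the contour to $\zeta=\xi+i|\xi|w$, $\xi\in\R^n$, because $\real\zeta^2\geq(1-|w|^2)|\xi|^2$ during the linear deformation. With $\xi=\lambda\theta$, $|\theta|=1$, this gives
\begin{equation}\label{Heat}
G_\eps(w)=(2\pi)^{-n}\int_{\R^n}J\,e^{i\lambda(\theta\cdot w+iw^2)}\,d\xi,\qquad J=(1+i\theta\cdot w)\,e^{-\eps\lambda^2(\theta+iw)^2}.
\end{equation}
For complex $w$ with $|w|\leq1/3$ we have $\real(\theta+iw)^2\geq2/9$, and so $|J|\leq2$. Let $k=|\alpha|+n+1$ and write the derivative $\partial_w^\alpha$ of the integrand as $J_\alpha e^{i\lambda(\theta\cdot w+iw^2)}$. On a polydisc of radius $k/(6n(\lambda+k))$ with centre in $\{|w|<1/6\}$ the exponent varies by $O(k)$. Hence Cauchy's inequalities and $\alpha!\leq k^{|\alpha|}$ give $|J_\alpha|\leq C^k(\lambda+k)^{|\alpha|}$ for complex $|w|<1/6$.

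For $x\in V$ we apply Proposition \ref{Decay} to a multiple of $y\mapsto J_\alpha(y-x)$ and obtain
\[
|\partial^\alpha(G_\eps*u)(x)|\leq C^kk!\,(1+\|f\|_k)\int_{\R^n}(|\xi|+1)^{-n-1}\,d\xi,
\]
uniformly in $\eps$. Since $G_\eps*u\to u$ in $\D'$ as $\eps\to0$, the Arzel\`a--Ascoli theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, $(3)\Rightarrow(1)$]
The case $\cU=\CC^\infty$ is contained in Theorem \ref{Estimate}. If $f$ is analytic, then $\|f\|_k\leq C^k$ for $k\geq1$, and \eqref{MainEst} shows that $u$ is analytic in $V$.

Now let $\cU$ be semiregular and let $f$ satisfy \eqref{Class} on $K$. Logarithmic convexity gives $M_j\leq M_k^{j/k}$ for $j\leq k$, so
\[
\frac{k!}{j!}h^jM_j\leq k^{k-j}\bigl(hM_k^{1/k}\bigr)^j\leq\max\{k^k,h^kM_k\}.
\]
Moreover $k^k=O(h^kM_k)$ by semiregularity. Thus \eqref{MainEst} yields
\[
\sup_V|\partial^\alpha u|\leq A'(Ch)^{|\alpha|}M_{|\alpha|+n+1},
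\]
where $C$ and $V$ depend on neither $h$ nor $\bM$. Applying \eqref{Shift} $n+1$ times we get $M_{j+n+1}\leq A_1^{j+1}N_j$ for all $j$. In the Roumieu case we choose $\bN$ in terms of $\bM$. In the Beurling case we choose $\bM$ in terms of a given $\bN$ and then take $h$ arbitrarily small. In both cases $u\in\cU(V)$.
\end{proof}

\section{Singular solutions of operators of principal type}\label{Sec:Singular}

In this section $P$ is of principal type. A function $\varphi$, holomorphic near a point $x_0\in\Omega$, is called a \emph{singular phase} if
\[
p(z,d\varphi)=0,\qquad \varphi(x_0)=0,\qquad d\varphi(x_0)\in\R^n\setminus\{0\},
\]
and $\varphi(x)\notin-i(0,\infty)$ for all real $x$ near $x_0$. The last condition holds in particular if $\imag\varphi\geq0$ at real points.

\begin{Lem}\label{Root}
If there is a singular phase at $x_0$, then $Pu=0$ has a continuous solution near $x_0$ which is not differentiable at $x_0$.
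\end{Lem}

\begin{proof}
Let $L_j$ be given by \eqref{Chain} with $Q=P$. As $p_\xi(x_0,d\varphi(x_0))\neq0$, we can apply Lemma \ref{Transport} with $c=1$ after relabeling the coordinates. On $\C\setminus-i[0,\infty)$ fix a branch of the square root and let $F_k(w)=w^{k+1/2}/\Gamma(k+3/2)$ for $k\in\Z$, so that $F_k'=F_{k-1}$. If $U$ is a small real ball around $x_0$, then for all small $\eps>0$ the series
\[
u_\eps=\sum_{k\geq0}v_kF_k(\varphi+i\eps)
\]
converges locally uniformly in a complex neighborhood of $U$. By \eqref{Chain},
\[
Pu_\eps=\sum_{k\geq0}\Bigl(\sum_{j=1}^mL_jv_{k+1-j}\Bigr)F_{k+1-m}(\varphi+i\eps)=0.
\]
As $\eps\to0$, the functions $u_\eps$ converge pointwise and boundedly on $U$ to the continuous function $u=\varphi^{1/2}v$, where $v=\sum v_k\varphi^k/\Gamma(k+3/2)$ is analytic and $v(x_0)\neq0$. Hence $Pu=0$. Since $\varphi(x_0)=0$ and $d\varphi(x_0)\neq0$, the function $u$ is not differentiable at $x_0$.
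\end{proof}

\begin{Lem}\label{Sign}
If a real-analytic function $b$ takes both signs in a ball, then near some point $w_1$ of the ball $b=\beta^k$, where $k$ is odd, $\beta$ is real-analytic, $\beta(w_1)=0$ and $d\beta(w_1)\neq0$.
\end{Lem}

\begin{proof}
The closures of $\{b>0\}$ and $\{b<0\}$ cover the ball. So their intersection $\Sigma$ meets every connected open set in which $b$ takes both signs. Choose $w_1\in\Sigma$ at which the order $k$ of vanishing of $b$ is least. Some derivative $\beta_0$ of $b$ of order $k-1$ has $d\beta_0(w_1)\neq0$, and $\beta_0=0$ on $\Sigma$.

Use $\beta_0$ as a coordinate and let $U$ be a small coordinate ball centred at $w_1$. Since $b$ takes both signs in $U\setminus\Sigma$, this set is disconnected. Hence $\Sigma\cap U$ is all of $\{\beta_0=0\}\cap U$, and $b$ vanishes to order at least $k$ on this hypersurface. Thus $b=e\beta_0^k$ with $e(w_1)\neq0$. As $b$ changes sign, $k$ is odd, and we take $\beta=e^{1/k}\beta_0$.
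\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, $(2)\Rightarrow(3)$]
Suppose that \condT{} fails at $\rho_0\in\Char P$. By Lemma \ref{Root} it suffices to find a singular phase. Split the variables as $x=(t,y)$, $\xi=(\tau,\eta)$ so that $p_\tau(\rho_0)\neq0$. By the implicit function theorem,
\[
qp=\tau-\mu(t,y,\eta)
\]
near $\rho_0$, with $q,\mu$ holomorphic and $q\neq0$. Let $w_0$ be the projection of $\rho_0$ to the space of the variables $w=(t,y,\eta)$. On a small real ball around $w_0$ write $\mu=a+ib$. The field $H_{\tau-a}$ projects to $Z=\partial_t-H_a$.

Given a zero $w_1=(t_1,y_1,\eta_1)$ of $b$ and a symmetric matrix $W$ with $\imag W>0$, we can solve
\begin{equation}\label{Eikonal}
\varphi_t=\mu(t,y,\varphi_y),\qquad \varphi(t_1,y)=\eta_1\cdot(y-y_1)+\tfrac12W(y-y_1)\cdot(y-y_1).
\end{equation}
Then $d\varphi(t_1,y_1)=(a(w_1),\eta_1)$ is real and nonzero. So $\varphi$ is a singular phase if its height $I$ is nonnegative near $t_1$. By Lemma \ref{Centre}, $I(t_1)=0$ and $\dot I=b(t,\gamma(t))$.

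\smallskip
\emph{Case 1: $b$ does not take both signs near $w_0$.} Neither $q$ nor $-q$ is as required in \condT. Hence $b$ vanishes on the integral curve $(t,\gamma_0(t))$ of $Z$ through $w_0$. As $b$ has one sign, $db$ vanishes there too. Take $w_1=w_0$ and $W=i\Id$ in \eqref{Eikonal}. Lemma \ref{Centre} gives $|\dot\gamma-\dot\gamma_0|\leq C|\gamma-\gamma_0|$, so $\gamma=\gamma_0$ and $I\equiv0$.

\smallskip
In the remaining cases Lemma \ref{Sign} allows us to pass to an open set in which $b=\beta^k$ with $k$ odd, $d\beta\neq0$ and $S=\{\beta=0\}\neq\emptyset$.

\smallskip
\emph{Case 2: $Z\beta\neq0$ at some $w_1\in S$.} By homogeneity, $-\mu(t,y,-\eta)$ is also a root of $p$. Passing to this root, to $-\beta(t,y,-\eta)$ and to the point $(t_1,y_1,-\eta_1)$ reverses the sign of $Z\beta$. So we may assume $Z\beta(w_1)>0$. We choose $W$ so that the solution of \eqref{Drift} at $w_1$ is small:
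\begin{itemize}
\item If $b_\eta(w_1)=0$, take $W=i\eps^{-1}\Id$. Then $(Y,E)=(-\eps b_y,0)$.
\item If $b_\eta(w_1)\neq0$, take $W=A+i\eps\Id$ with $A$ real symmetric and $Ab_\eta=-b_y$. Then $(Y,E)=(0,-\eps b_\eta)$.
\end{itemize}
For small $\eps>0$ the velocity of $(t,\gamma(t))$ at $t_1$ is so close to $Z$ that $\beta(t,\gamma(t))$ has a positive derivative there. Then $\dot I=\beta^k$ has the sign of $t-t_1$, and $I\geq0$ near $t_1$.

\smallskip
\emph{Case 3: $Z$ is tangent to $S$, and $\beta_\eta\neq0$ at some $w_1\in S$.} By the Cauchy--Kovalevskaya theorem there are real-valued analytic functions $\psi(y)$ and $\varphi(t,y)$ with
\[
\beta(t_1,y,\psi_y)=0,\quad \psi(y_1)=0,\quad \psi_y(y_1)=\eta_1,\qquad \varphi_t=a(t,y,\varphi_y),\quad \varphi(t_1,\cdot)=\psi.
\]
The graph $\{(t,y,\varphi_y)\}$ is a union of integral curves of $Z$, and it lies in $S$ for $t=t_1$. Hence it lies in $S$. Therefore $\varphi_t=\mu(t,y,\varphi_y)$, and $\varphi$ is a real singular phase.

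\smallskip
\emph{Case 4: $Z$ is tangent to $S$, and $\beta_\eta=0$ on $S$.} Near a point $w_1=(x_1,\eta_1)$ of $S$ we then have $S=\{\sigma(x)=0\}$, where $\sigma(x)=\beta(x,\eta_1)$ and $d\sigma\neq0$. Tangency means that $\sigma_t=a_\eta\cdot\sigma_y$ on $S$. So if $\sigma(x)=0$, both $\tau-a$ and $b$ vanish at
\[
\xi=\bigl(a(x,\eta_1),\eta_1\bigr)+\ell\,d\sigma(x)
\]
for all small real $\ell$. Thus $p(x,\xi)$ vanishes as a polynomial in $\ell$, and so does the coefficient $p(x,d\sigma(x))$ of $\ell^m$. It follows that
\[
\tilde p(z,\zeta)=\sigma(z)^{-1}p\bigl(z,d\sigma(z)+\sigma(z)\zeta\bigr)
\]
is holomorphic for $z$ near $x_1$ and $\zeta\in\C^n$. At $z=x_1$ it is affine in $\zeta$, with gradient $p_\xi(x_1,d\sigma(x_1))\neq0$. Hence $\tilde p(z,dg)=0$ has a holomorphic solution $g$ with $g(x_1)=0$, again by the Cauchy--Kovalevskaya theorem. The function $\varphi=\sigma e^g$ satisfies $p(z,d\varphi)=0$ and $d\varphi(x_1)=d\sigma(x_1)$. It is a singular phase, because $\sigma$ is real and $\real e^g>0$ at real points near $x_1$.
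\end{proof}

\begin{Rem}\label{PQ}
The proof also gives the geometric formulation in \cite[Theorem 5.2]{F}. Assume the Nirenberg--Treves Condition $(\mathbf P)$: for $q\neq0$, the function $\imag(qp)$ does not change sign along null bicharacteristics of $\real(qp)$. Condition $(\mathbf Q)$ says that $\Char P$ contains no leaf of positive dimension of the Lie algebra generated by $H_{\real p}$ and $H_{\imag p}$. At points of $\Char P$ these two fields have the same span as $H_{\real(qp)}$ and $H_{\imag(qp)}$.

A leaf in $\Char P$ therefore contains the integral curves of $H_{\real(qp)}$ through its points, so \condT{} implies $(\mathbf Q)$. Conversely, let \condT{} fail. Case 2 is excluded by $(\mathbf P)$. In the other cases $H_{\tau-a}\neq0$ and $H_b$ are tangent to a submanifold of $\Char P$, namely the bicharacteristic through $\rho_0$ in Case 1 and $\{\tau=a,\ \beta=0\}$ in Cases 3 and 4. The leaves through its points violate $(\mathbf Q)$. Thus, under $(\mathbf P)$, each statement in Theorem \ref{Main} is equivalent to $(\mathbf Q)$.
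\end{Rem}

\begin{thebibliography}{99}

\bibitem{BTZ} M.~S. Baouendi, F.~Treves, and E.~C. Zachmanoglou. Flat solutions and singular solutions of homogeneous linear partial differential equations with analytic coefficients. {\em Duke Math. J.}, 46:409--440, 1979.

\bibitem{CF} P.~D. Cordaro and S.~F\"urd\"os. The Metivier inequality and ultradifferentiable hypoellipticity. {\em Math. Nachr.}, 297:2517--2531, 2024.

\bibitem{DSZ} N.~Dencker, J.~Sj\"ostrand, and M.~Zworski. Pseudospectra of semiclassical (pseudo-)differential operators. {\em Comm. Pure Appl. Math.}, 57:384--415, 2004.

\bibitem{F} S.~F\"urd\"os. Hypoellipticity of analytic differential operators in general ultradifferentiable classes. arXiv preprint, November 2025.

\bibitem{Ha} Y.~Hamada. The singularities of the solutions of the Cauchy problem. {\em Publ. Res. Inst. Math. Sci.}, 5:21--40, 1969.

\bibitem{Hi} A.~A. Himonas. On analytic microhypoellipticity of linear partial differential operators of principal type. {\em Comm. Partial Differential Equations}, 11:1539--1574, 1986.

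\bibitem{H60} L.~H\"ormander. Differential equations without solutions. {\em Math. Ann.}, 140:169--173, 1960.

\bibitem{H1} L.~H\"ormander. {\em The analysis of linear partial differential operators. I}. Springer, Berlin, second edition, 1990.

\bibitem{H4} L.~H\"ormander. {\em The analysis of linear partial differential operators. IV}. Springer, Berlin, 1985.

\bibitem{M} G.~M\'etivier. Une classe d'op\'erateurs non hypoelliptiques analytiques. {\em Indiana Univ. Math. J.}, 29:823--860, 1980.

\bibitem{RS} A.~Rainer and G.~Schindl. Composition in ultradifferentiable classes. {\em Studia Math.}, 224:97--131, 2014.

\bibitem{S82} J.~Sj\"ostrand. Singularit\'es analytiques microlocales. {\em Ast\'erisque}, 95:1--166, 1982.

\bibitem{S09} J.~Sj\"ostrand. Resolvent estimates for non-self-adjoint operators via semi-groups. arXiv:0906.0094, 2009.

\bibitem{Tr} J.-M. Tr\'epreau. Sur l'hypoellipticit\'e analytique microlocale des op\'erateurs de type principal. {\em Comm. Partial Differential Equations}, 9:1119--1146, 1984.

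\bibitem{T71} F.~Treves. Analytic-hypoelliptic partial differential equations of principal type. {\em Comm. Pure Appl. Math.}, 24:537--570, 1971.

\bibitem{T22} F.~Treves. {\em Analytic partial differential equations}. Grundlehren der mathematischen Wissenschaften 359. Springer, Cham, 2022.

\bibitem{W} C.~Wagschal. Probl\`eme de Cauchy analytique, \`a donn\'ees m\'eromorphes. {\em J. Math. Pures Appl.}, 51:375--397, 1972.

\end{thebibliography}
\end{document}
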